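\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}

\title[Continuity of composition operators]{A short proof of the continuity of composition operators in Orlicz-Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorems of Borowski and Cianchi on the modular continuity of the map $u\mapsto f(u)$ between Orlicz-Sobolev spaces. The chain rule, used with a bounded Borel function and with its square, yields almost everywhere convergence of the gradients along a subsequence. Dominated convergence completes the argument. The same proof covers domains of infinite measure and anisotropic spaces. One statement on homogeneous spaces turns out to require an additional hypothesis, which is determined exactly.
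\end{abstract}
\maketitle

\section{Introduction}

A function $f:\R\to\R$ acts on real-valued functions on an open set $\Omega\subset\rn$ through the composition operator
\[
T_f(u)=f\circ u .
\]
Suppose that $f$ is Lipschitz continuous, with $f(0)=0$ when $|\Omega|=\infty$. Then $T_f$ is continuous on $W^{1,p}(\Omega)$ for $1\le p<\infty$. This goes back to Ancona \cite{An} for $p=2$ and to Marcus and Mizel \cite{MM79} in general; see also \cite{BuL}. The difficulty is that the function $f'$ in the formula $\nabla f(u)=f'(u)\nabla u$ is only measurable. As noted in \cite[Section 1]{BM}, the classical proof is hardest for $p=1$.

Borowski and Cianchi \cite{BC} proved that
\begin{equation}\label{AA}
T_f:W^{1,A}(\Omega)\to W^{1,A}(\Omega)
\end{equation}
is continuous with respect to modular convergence, for every open set $\Omega$ and every non-degenerate Young function $A$. For locally Lipschitz $f$ they obtained the continuity of
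\begin{equation}\label{AB}
T_f:W^{1,A}(\Omega)\to W^{1,B}(\Omega)
\end{equation}
under a sharp relation between $A$, $B$ and the growth of $f'$. They also treated homogeneous anisotropic spaces.

Their proof divides $\Omega$ according to the size of $|\nabla u|$ and approximates $f'$ by Lusin's theorem. The exceptional set is controlled by the coarea formula and by the continuity on $W^{1,1}$ of the functionals $v\mapsto\int\chi_Z(v)|\nabla v|\dd x$, which is quoted from the literature. Vitali's theorem and an exhaustion of $\Omega$ finish the proof of \eqref{AA}. For locally Lipschitz $f$ the scheme is repeated, with a separate lemma on norm convergence in the Sobolev target space for each setting \cite[Lemmas 5.5, 5.6 and 5.11]{BC}.

In this paper those steps are replaced by two observations. Let $u_k\to u$ modularly.
\begin{enumerate}[(1)]
\item For every bounded Borel function $\beta$, one integration by parts shows that $\beta(u_k)\to\beta(u)$ weakly$^*$ on $\{\nabla u\ne0\}$. Since this also applies to $\beta^2$, the convergence holds a.e.\ on that set along a subsequence. Hence, along a subsequence, $\nabla f(u_k)\to\nabla f(u)$ a.e., and \eqref{AA} follows by dominated convergence.
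\item A subsequence of $\{|u_k|\}$ lies below a single function of the same Orlicz-Sobolev space. Dominated convergence therefore applies to unbounded $f'$ as well, once a Sobolev embedding has been used on that one function.
\end{enumerate}
The proof of \eqref{AA} consists of Lemmas \ref{L:ae} and \ref{L:dom}, and uses no result on Sobolev functions beyond the chain rule. The other theorems also use the known Sobolev embeddings in terms of which their hypotheses are phrased. No continuity or semicontinuity theorem for nonlinear operators or functionals is invoked.

Several ingredients have precedents. The conclusion of (1) is essentially the case $p=1$ of the Marcus--Mizel theorem, and deducing strong convergence from weak convergence and convergence of squares is a standard Hilbert space device. Our contribution there is the short derivation obtained by applying the device to the coefficients $\beta(u_k)$, which we have not found in the literature. A version of (2) for norm convergence in $W^{1,n}(\rn)$ appears in \cite{dOMS}, and suprema of Sobolev functions are a familiar tool in capacity theory \cite[Section 4.7]{EG}. The pointwise inequalities between Young functions in Section \ref{S:proofs} are versions of \cite[Lemmas 5.1, 5.2 and 5.8]{BC}, in the spirit of \cite{ON}. They are proved again here.

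Two statements of \cite{BC} need adjusting. The assertion for Lipschitz $f$ in homogeneous spaces, \cite[Theorems 3.2(i) and 4.1(i)]{BC}, can fail when $\Omega=\rn$; see Example \ref{E:counter}. We prove it in exactly the cases in which it is true. Also, the parameter $t_1$ in \cite[Theorem 3.7]{BC} has to be read as positive.

Section \ref{S:back} contains definitions and the quoted results. The isotropic theorems are stated in Section \ref{S:iso} and the anisotropic ones in Section \ref{S:aniso}. The lemmas are in Section \ref{S:lemmas}, and the theorems are deduced from them in Section \ref{S:proofs}.

\section{Background}\label{S:back}

\subsection{Young functions and Orlicz-Sobolev spaces}

A \emph{Young function} is a convex, left-continuous function $A:[0,\infty)\to[0,\infty]$ which vanishes at $0$ and is not constant on $(0,\infty)$. We set $A^{-1}(t)=\inf\{s\ge 0:A(s)>t\}$. An \emph{$n$-dimensional Young function} is a convex, even, lower semicontinuous function $\Phi:\rn\to[0,\infty]$ which vanishes at $0$, is finite near $0$, and tends to $\infty$ at infinity. Either kind is \emph{non-degenerate} if it vanishes only at $0$. Since $A(|\cdot|)$ is an $n$-dimensional Young function, what is said about $\Phi$ below also applies to $A$.

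By convexity and evenness, $\Phi$ is continuous at $0$, and
\begin{equation}\label{convex}
\Phi(a\xi)\le\Phi(\xi),\qquad
\Phi\Big(\frac{a\xi+b\eta}{3}\Big)\le\Phi(\xi)+\Phi(\eta)
\qquad\text{if $|a|\le1$ and $|b|\le2$.}
\end{equation}
As $\Phi(t\xi)/t$ is non-decreasing in $t$, whenever $\min_{|\xi|=r}\Phi(\xi)>0$ there is a constant $C_r$ such that
\begin{equation}\label{linear}
|\xi|\le r+C_r\Phi(\xi)\qquad\text{for $\xi\in\rn$.}
\end{equation}
This is so for large $r$, and for every $r>0$ if $\Phi$ is non-degenerate.

The space $L^\Phi(\Omega)$ consists of the measurable functions $U$ for which the norm
\[
\|U\|_{L^\Phi}=\inf\Big\{\mu>0:\int_\Omega\Phi(U/\mu)\dd x\le1\Big\}
\]
is finite. By Fatou's lemma, the infimum is attained when it is positive. We say that $U_k\to U$ \emph{modularly with constant $\lambda$} if $\int_\Omega\Phi((U_k-U)/\lambda)\dd x\to0$, and \emph{modularly} if this holds for some $\lambda>0$. By \eqref{linear}, $L^\Phi\subset L^1_\loc$. If $\Phi$ is non-degenerate, \eqref{linear} also shows that modular convergence implies $L^1$ convergence on sets of finite measure.

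The space $W^{1,A}(\Omega)$ consists of the weakly differentiable functions $u$ with $u,|\nabla u|\in L^A(\Omega)$. Its norm is $\|u\|_{L^A}+\|\nabla u\|_{L^A}$, and modular convergence refers to both the functions and their gradients. The space $V^{1,\Phi}_0(\Omega)$ consists of the functions $u\in W^{1,1}_\loc(\rn)$ which vanish outside $\Omega$ and satisfy $\nabla u\in L^\Phi(\rn)$ and $|\{|u|>t\}|<\infty$ for all $t>0$. Here norm and modular convergence refer to the gradients only. For two such spaces, \emph{$T_f:X\to Y$ is continuous} means, as in \cite{BC}, that $T_f(X)\subset Y$ and that $f(u_k)\to f(u)$ modularly in $Y$ whenever $u_k\to u$ modularly in $X$.

We recall the classical chain rule \cite{MM72}. If $u\in W^{1,1}_\loc(\Omega)$, $\beta:\R\to\R$ is a bounded Borel function and $P(t)=\int_0^t\beta(s)\dd s$, then $P(u)\in W^{1,1}_\loc(\Omega)$ and
\begin{equation}\label{chain}
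\nabla P(u)=\beta(u)\nabla u .
\end{equation}
Indeed, this holds for continuous $\beta$ by mollifying $u$, and it is preserved under bounded pointwise limits of $\beta$. The choice $\beta=\chi_{\{0\}}$ shows that two Sobolev functions have the same gradient a.e.\ on the set where they agree.

For locally Lipschitz $f$, we let $f'$ be the derivative where it exists and $0$ elsewhere; this is a Borel function. If $f'(u)\nabla u\in L^1_\loc$, then $f(u)\in W^{1,1}_\loc$ and $\nabla f(u)=f'(u)\nabla u$. This follows from \eqref{chain} with $\beta=f'\chi_{[-m,m]}$ and the Poincar\'e inequality, on letting $m\to\infty$.

\subsection{Sobolev inequalities}

This subsection is not needed for Theorem \ref{T:Lip}. Let $\sigma\ge n\ge2$ and $\sigma'=\sigma/(\sigma-1)$. Consider the conditions
\begin{equation}\label{zero}
\int_0\Big(\frac t{A(t)}\Big)^{\frac1{\sigma-1}}\dd t<\infty
\end{equation}
and
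\begin{equation}\label{div}
\int^\infty\Big(\frac t{A(t)}\Big)^{\frac1{\sigma-1}}\dd t=\infty .
\end{equation}
Fix a Young function $\widehat A$ which satisfies \eqref{zero} and is equivalent to $A$ near infinity, that is, $\widehat A(t/b)\le A(t)\le\widehat A(bt)$ for some $b\ge1$ and all large $t$. We take $\widehat A=A$ if $A$ satisfies \eqref{zero}. The replacement affects neither \eqref{div} nor the Orlicz space on a set of finite measure. Put
\[
H_\sigma(s)=\bigg(\int_0^s\Big(\frac t{\widehat A(t)}\Big)^{\frac1{\sigma-1}}\dd t\bigg)^{\frac1{\sigma'}},
\qquad A_\sigma=\widehat A\circ H_\sigma^{-1},
\]
where the inverse is taken left-continuous. Then $A_\sigma$ is a non-degenerate Young function. Under \eqref{div}, $A$ and $A_\sigma$ are finite-valued and $H_\sigma$ is a concave homeomorphism of $[0,\infty)$.

Given $\Phi$, let $\Phi_\circ$ be the Young function such that the sublevel sets of $\Phi_\circ(|\cdot|)$ and $\Phi$ have equal measure. We say that $\Phi$ satisfies \eqref{zero} or \eqref{div} if $\Phi_\circ$ does with $\sigma=n$. We choose $\widehat\Phi$ in the same way as $\widehat A$, and set $\Phi_n=(\widehat\Phi_\circ)_n$.

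An open set $\Omega$ of finite measure belongs to $\mathcal G_{1/\sigma'}$ if $\min\{|G|,|\Omega\setminus G|\}^{1/\sigma'}$ is at most a constant times the perimeter of $G$ in $\Omega$, for all measurable $G\subset\Omega$. An \emph{extension domain} is an open set with a linear extension operator to $\rn$ which is bounded on both $W^{1,1}$ and $W^{1,\infty}$.

We quote the following results, all of which are also taken as background in \cite[Section 2]{BC}. Here $\varepsilon>0$ is arbitrary and $z_\Omega$ is the mean of $z$ over $\Omega$.
\begin{itemize}
\item[(S1)] If $\Phi$ satisfies \eqref{zero}, $z\in V_0^{1,\Phi}(\rn)$ and $\int_{\rn}\Phi(\nabla z)\dd x\le\varepsilon$, then
\[
\int_{\rn}\Phi_n\Big(\frac{|z|}{c\,\varepsilon^{1/n}}\Big)\dd x\le\varepsilon,
\]
where $c=c(n)$; see \cite{C00}, and \cite[Theorem 3]{C97} for the isotropic case.
\item[(S2)] If $A$ satisfies \eqref{zero}, $\Omega\in\mathcal G_{1/\sigma'}$, $z\in W^{1,A}(\Omega)$ and $\int_\Omega A(|\nabla z|)\dd x\le\varepsilon$, then
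\[
\int_\Omega A_\sigma\Big(\frac{|z-z_\Omega|}{c\,\varepsilon^{1/\sigma}}\Big)\dd x\le\varepsilon,
\]
where $c=c(\Omega,\sigma)$; see \cite[Remarks 3.11 and 3.12]{C99}.
\item[(S3)] If $\Omega$ is an extension domain, there is a bounded extension operator from $W^{1,A}(\Omega)$ to $W^{1,A}(\rn)$; see \cite[Theorem 4.1]{CR}.
\item[(S4)] If \eqref{div} fails, the following spaces embed continuously into $L^\infty(\Omega)$: the space $W^{1,A}(\Omega)$, when $\Omega\in\mathcal G_{1/\sigma'}$ or when $\sigma=n$ and $\Omega$ is an extension domain; and the space $V_0^{1,\Phi}(\Omega)$, when $|\Omega|<\infty$ or $\Phi$ satisfies \eqref{zero}. See \cite{C96,C99,C00} and (S3).
\end{itemize}

\section{Composition operators in isotropic spaces}\label{S:iso}

We start with \cite[Theorem 3.1]{BC}.

\begin{theo}\label{T:Lip}
Let $\Omega\subset\rn$ be open, $n\ge1$, and let $A$ be a non-degenerate Young function. Let $f$ be Lipschitz continuous, with $f(0)=0$ if $|\Omega|=\infty$. Then the operator \eqref{AA} is continuous.
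\end{theo}

For locally Lipschitz $f$ we use the growth condition
\begin{equation}\label{growth}
|f'(t)|\le\kappa E(\gamma|t|)\qquad\text{for a.e.\ $t\in\R$,}
\end{equation}
where $\kappa,\gamma>0$ and $E:[0,\infty)\to[0,\infty)$ is continuous and non-decreasing. In \cite{BC}, $\gamma=\kappa$. By the continuity of $E$ and our choice of $f'$, the bound then holds for every $t$.

The next result contains \cite[Theorems 3.5 and 3.13]{BC}. The constant in its last assertion improves the value $24\kappa\max\{\lambda,\|u\|_{W^{1,A}}\}$ obtained there.

\begin{theo}\label{T:finite}
Let $\sigma\ge n\ge2$ and $\Omega\in\mathcal G_{1/\sigma'}$. Let $A$ and $B$ be Young functions, with $A$ non-degenerate, and let $f$ be locally Lipschitz continuous.
\begin{enumerate}[(i)]
\item If \eqref{div} fails, then \eqref{AA} is continuous.
\item If \eqref{div} and \eqref{growth} hold and, for some $t_0\ge0$,
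\begin{equation}\label{large}
B\big(tE(H_\sigma(t))\big)\le A(t)\qquad\text{for $t\ge t_0$,}
\end{equation}
then \eqref{AB} is continuous. More precisely, if $u_k\to u$ modularly with constant $\lambda$, then $f(u_k)\to f(u)$ modularly with constant $3\kappa\max\{\lambda,\|\nabla u\|_{L^A}\}$.
\end{enumerate}
\end{theo}

Domains of possibly infinite measure are the subject of \cite[Theorem 3.7]{BC}.

\begin{theo}\label{T:ext}
Let $\sigma=n\ge2$ and let $\Omega$ be an extension domain. Let $A$ and $B$ be Young functions, with $A$ non-degenerate, and let $f$ be locally Lipschitz continuous with $f(0)=0$.
\begin{enumerate}[(i)]
\item If \eqref{div} fails, then \eqref{AA} is continuous.
\item Let \eqref{div}, \eqref{growth} and \eqref{large} hold. Suppose that, for some $t_1>0$ and some Young function $F$,
\begin{gather}
B\big(tE(F^{-1}(A(t)))\big)\le A(t)\qquad\text{for $0\le t\le t_1$,}\label{small}\\
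\limsup_{t\to0}\frac{F(\lambda t)}{A(t)}<\infty\qquad\text{for all $\lambda>0$.}\label{FA}
\end{gather}
Then \eqref{AB} is continuous.
\end{enumerate}
\end{theo}

The value $t_1=0$, formally allowed in \cite{BC}, must be excluded. It would make \eqref{small} void, and the choice $f(t)=B(t)=t$, $A(t)=F(t)=t^2$, $E=1$ would give $W^{1,2}(\rn)\subset W^{1,1}(\rn)$.

\section{Composition operators in anisotropic spaces}\label{S:aniso}

In this section $n\ge2$, $\Omega\subset\rn$ is open, and $\Phi$, $\Psi$ are $n$-dimensional Young functions with $\Phi$ non-degenerate. The two theorems correspond to \cite[Theorems 4.1 and 4.2]{BC} and, for radial $\Phi$ and $\Psi$, to \cite[Theorems 3.2 and 3.12]{BC}. The first concerns
\begin{equation}\label{PP}
T_f:V_0^{1,\Phi}(\Omega)\to V_0^{1,\Phi}(\Omega).
\end{equation}

\begin{theo}\label{T:PP}
\leavevmode
\begin{enumerate}[(i)]
\item The operator \eqref{PP} is continuous for every Lipschitz function $f$ with $f(0)=0$ if and only if
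\begin{equation}\label{local}
\text{modular convergence in $V_0^{1,\Phi}(\Omega)$ implies convergence in $L^1_\loc(\Omega)$.}
\end{equation}
This condition holds if $|\rn\setminus\Omega|>0$, in particular if $|\Omega|<\infty$. It also holds if $\Phi$ satisfies \eqref{zero}.
\item Suppose that \eqref{div} fails for $\Phi$, and that $|\Omega|<\infty$ or $\Phi$ satisfies \eqref{zero}. Then \eqref{PP} is continuous for every locally Lipschitz function $f$ with $f(0)=0$.
\end{enumerate}
\end{theo}

Condition \eqref{local} is absent from \cite{BC}, but it is not automatic. The obstruction is the effect of additive constants described in \cite[Section 4]{BM}.

\begin{ex}\label{E:counter}
Let $\Omega=\rn$, $\Phi(\xi)=|\xi|^p$ with $p>n$, and $f(t)=(t-1)_+$. Take $u\in C_c^\infty(\rn)$ with $0\le u\le1$ and $u=1$ near $0$, and put $u_k(x)=u(x)+u(x/k)$. Then
\[
\int_{\rn}|\nabla u_k-\nabla u|^p\dd x=k^{n-p}\int_{\rn}|\nabla u|^p\dd x\to0 .
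\]
However, $f(u)=0$, whereas $f(u_k)=u$ for large $k$.
\end{ex}

In the next statement, $\Phi(\xi/0)=\infty$ for $\xi\ne0$.

\begin{theo}\label{T:PPsi}
Let $\Phi$ satisfy \eqref{div}, and let $f$ be a locally Lipschitz function satisfying \eqref{growth} and $f(0)=0$. Let $c_0\ge0$, and suppose that for each $\xi\neq0$ there is $\vartheta\ge0$ such that
\begin{equation}\label{theta}
\Psi(\xi)\le c_0+\min\Big\{\Phi_n(\vartheta),\,\Phi\Big(\frac\xi{E(\vartheta)}\Big)\Big\}.
\end{equation}
Assume either that $|\Omega|<\infty$, or that $c_0=0$ and $\Phi$ satisfies \eqref{zero}. Then $T_f:V_0^{1,\Phi}(\Omega)\to V_0^{1,\Psi}(\Omega)$ is continuous.
\end{theo}

The hypothesis of \cite[Theorem 4.2]{BC} is \eqref{theta} with $\vartheta=\vartheta(\xi)$ chosen so that the two terms in the minimum agree. When $|\Omega|<\infty$, modifying $\Phi$ near $0$ in that choice only changes $c_0$.

\section{Technical lemmas}\label{S:lemmas}

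\subsection{Convergence of gradients}

The first lemma is the only place where the lack of continuity of $f'$ has to be dealt with.

\begin{lem}\label{L:ae}
Let $u_k\to u$ in $W^{1,1}_\loc(\Omega)$ and let $g:\R\to\R$ be a Borel function. Then, along a subsequence, $g(u_k)\to g(u)$ a.e.\ in $D=\{\nabla u\ne0\}$.
\end{lem}

\begin{proof}
Let $\beta$ be a bounded Borel function and $P$ its primitive, which is Lipschitz continuous. For $\varphi\in C_c^\infty(\Omega)$, formula \eqref{chain} gives
\[
\int_\Omega\varphi\,\big(\beta(u_k)-\beta(u)\big)\nabla u\dd x
=-\int_\Omega\big(P(u_k)-P(u)\big)\nabla\varphi\dd x
-\int_\Omega\varphi\,\beta(u_k)\nabla(u_k-u)\dd x\to0 .
\]
So every subsequential weak$^*$ limit $\zeta$ of the bounded sequence $\beta(u_k)-\beta(u)$ in $L^\infty(\Omega)$ satisfies $\zeta\nabla u=0$ a.e. Hence $\beta(u_k)\to\beta(u)$ weakly$^*$ in $L^\infty(D)$. The same is true with $\beta^2$ in place of $\beta$, and therefore
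\[
\big(\beta(u_k)-\beta(u)\big)^2=\big(\beta^2(u_k)-\beta^2(u)\big)-2\beta(u)\big(\beta(u_k)-\beta(u)\big)\to0
\]
weakly$^*$ in $L^\infty(D)$. In particular $\int_D(\beta(u_k)-\beta(u))^2e^{-|x|}\dd x\to0$, so that $\beta(u_k)\to\beta(u)$ a.e.\ in $D$ along a subsequence. Now choose $\beta=\arctan g$.
\end{proof}

From here on, $\Phi$ and $\Psi$ are $n$-dimensional Young functions and $\Phi$ is non-degenerate. For Lipschitz $f$, the next lemma is used with $\Psi=\Phi$, $\rho=1$ and $h=0$.

\begin{lem}\label{L:dom}
Let $u_k\to u$ in $L^1_\loc(\Omega)$, and let $\nabla u_k\to\nabla u$ modularly in $L^\Phi(\Omega)$ with constant $\lambda$. Let $g$ be a Borel function. Suppose that there are $\kappa>0$, $\rho:\Omega\to[0,\infty)$ and $h\in L^1(\Omega)$ such that, a.e.\ in $\Omega$,
\[
|g(u)|\le\kappa\rho,\qquad |g(u_k)|\le\kappa\rho\ \text{ for all $k$},\qquad
\Psi(\rho\,\xi)\le\Phi(\xi)+h\ \text{ for all $\xi\in\rn$.}
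\]
Then, with $\mu=\max\{\lambda,\|\nabla u\|_{L^\Phi}\}$,
\[
\int_\Omega\Psi\Big(\frac{g(u_k)\nabla u_k-g(u)\nabla u}{3\kappa\mu}\Big)\dd x\to0 .
\]
\end{lem}

\begin{proof}
It suffices to show that every subsequence has a further subsequence with this property. Put $v_k=u_k-u$. We may thus assume that
\[
G=\Phi(\nabla u/\mu)+\sum_k\Phi(\nabla v_k/\mu)\in L^1(\Omega).
\]
By \eqref{linear}, $\nabla v_k\to0$ a.e.\ and in $L^1_\loc$. By Lemma \ref{L:ae}, we may also assume that
\[
R_k=g(u_k)\nabla u_k-g(u)\nabla u=g(u_k)\nabla v_k+\big(g(u_k)-g(u)\big)\nabla u\to0\qquad\text{a.e.}
\]
At a.e.\ point, $R_k=\kappa\rho\,(a\nabla v_k+b\nabla u)$ with $|a|\le1$ and $|b|\le2$. Hence, by \eqref{convex},
\[
\Psi\Big(\frac{R_k}{3\kappa\mu}\Big)\le\Phi\Big(\frac{a\nabla v_k+b\nabla u}{3\mu}\Big)+h\le G+h .
\]
Since $\Psi$ is continuous at $0$, the dominated convergence theorem applies.
\end{proof}

\subsection{Majorants}

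For unbounded $f'$, the functions $\rho$ and $h$ have to be constructed. The next two lemmas apply in either of the following settings:
\begin{itemize}
\item[(W)] $X=W^{1,A}(\Omega)$ and $Y=W^{1,B}(\Omega)$, with $\Phi=A(|\cdot|)$ and $\Psi=B(|\cdot|)$;
\item[(V)] $X=V_0^{1,\Phi}(\Omega)$ and $Y=V_0^{1,\Psi}(\Omega)$, where $n\ge2$ and either $|\Omega|<\infty$ or $\Phi$ satisfies \eqref{zero}.
\end{itemize}
In setting (V), functions are regarded as defined on $\rn$.

\begin{lem}\label{L:maj}
Let $u_k\to u$ modularly in $X$. Then $u_k\to u$ in $L^1_\loc$, and there is $w\in X$ such that $|u|\le w$ and, along a subsequence, $|u_k|\le w$.
\end{lem}

\begin{proof}
Let $v_k=|u_k-u|/\lambda$, where $\lambda$ is the constant of convergence. Then $\int\Phi(\nabla v_k)\dd x\to0$. Moreover, $\int N(v_k)\dd x\to0$ for some non-degenerate Young function $N$. In setting (W), take $N=A$. In setting (V) with $|\Omega|<\infty$, take $N(t)=t$ and use $\|v_k\|_{L^1}\le c|\Omega|^{1/n}\|\nabla v_k\|_{L^1}$. In the remaining case, take $N(t)=\Phi_n(t/c)$ and use (S1). In particular, $v_k\to0$ in $L^1_\loc$.

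Pass to a subsequence for which
\[
G=\sum_k\big(N(v_k)+\Phi(\nabla v_k)\big)\in L^1,
\]
and put $z_m=\max_{k\le m}v_k$ and $z=\sup_kv_k$. At a.e.\ point, $(z_m,\nabla z_m)=(v_j,\nabla v_j)$ for every index $j$ at which the maximum is attained. Thus
\[
N(z_m)+\Phi(\nabla z_m)\le G,
\]
and $z_m+|\nabla z_m|\le C(1+G)$ by \eqref{linear}. Since $0\le v_k\to0$ a.e., the supremum defining $z$ is attained a.e. So, at a.e.\ point, the sequence $(z_m,\nabla z_m)$ is eventually constant. By dominated convergence it converges in $L^1_\loc$. Hence $z\in W^{1,1}_\loc$ and $N(z)+\Phi(\nabla z)\le G$. It follows that $z\in X$, and $w=|u|+\lambda z$ is as required.
\end{proof}

Continuity is now reduced to a pointwise inequality involving one function.

\begin{lem}\label{L:crit}
Let $f$ be a locally Lipschitz function satisfying \eqref{growth}. Assume that $f(0)=0$, except in setting {\rm(W)} with $|\Omega|<\infty$. Suppose that for each nonnegative $w\in X$ there is $h\in L^1(\Omega)$ such that, a.e.\ in $\Omega$,
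\begin{equation}\label{crit}
\Psi\big(E(w)\,\xi\big)\le\Phi(\xi)+h\qquad\text{for all $\xi\in\rn$.}
\end{equation}
Then $T_f(X)\subset Y$. If $u_k\to u$ modularly in $X$ with constant $\lambda$, then $f(u_k)\to f(u)$ modularly in $Y$ with constant $3\kappa\max\{\lambda,\|\nabla u\|_{L^\Phi}\}$.
\end{lem}

\begin{proof}
Let $u\in X$. By \eqref{growth} and \eqref{crit} with $w=\gamma|u|$, the function $f'(u)\nabla u$ belongs to $L^\Psi$. It is therefore the weak gradient of $f(u)$. In setting (W), the bound $|f(u)-f(0)|\le\kappa E(\gamma|u|)|u|$ gives $f(u)\in L^B$ in the same way. In setting (V), $f(u)$ vanishes outside $\Omega$, and for $t>0$ the set $\{|f(u)|>t\}$ lies in $\{|u|>s\}$ for some $s>0$. Thus $f(u)\in Y$.

Now let $u_k\to u$ modularly. As the asserted constant is fixed, we may again pass to subsequences. Take $w$ from Lemma \ref{L:maj}, put $\rho=E(\gamma w)$, and let $h$ correspond to $\gamma w$ in \eqref{crit}. Lemma \ref{L:dom} with $g=f'$ gives the convergence of the gradients. In setting (W) we also have $|f(u_k)-f(u)|\le\kappa\rho|u_k-u|$, whence
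\[
B\Big(\frac{|f(u_k)-f(u)|}{\kappa\lambda}\Big)\le A\Big(\frac{|u_k-u|}\lambda\Big)+h .
\]
Along a subsequence with $\sum_kA(|u_k-u|/\lambda)\in L^1(\Omega)$, the left-hand side tends to $0$ a.e.\ and has an integrable majorant. Its integral therefore tends to $0$.
\end{proof}

The integrability of $h$ will come from the following known consequence of the Sobolev inequalities (compare the comments after \cite[Theorem 3]{C97}).

\begin{lem}\label{L:int}
\leavevmode
\begin{enumerate}[(i)]
\item Let $\Phi$ satisfy \eqref{div} and let $0\le w\in V_0^{1,\Phi}(\rn)$. Then $\Phi_n(w)$ is integrable on every set of finite measure. It is integrable on $\rn$ if $\Phi$ satisfies \eqref{zero}.
\item Let $A$ satisfy \eqref{div}, let $\Omega\in\mathcal G_{1/\sigma'}$ and let $0\le w\in W^{1,A}(\Omega)$. Then $A_\sigma(w)\in L^1(\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i). The set $\{w>1\}$ has finite measure, so $\widehat\Phi(\nabla w/\mu)$ is integrable on it for some $\mu>0$. For large $m$, the function $z=(w-m)_+$ then satisfies $\int\widehat\Phi(\nabla z/\mu)\dd x\le(2c\mu)^{-n}$. Applying (S1) to $\widehat\Phi$ and $z/\mu$, we get $\Phi_n(2z)\in L^1(\rn)$. The first claim follows, since $\Phi_n(w)\le\Phi_n(2z)+\Phi_n(2m)$.

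Under \eqref{zero}, choose $\mu$ with $\Phi(\nabla w/\mu)\in L^1(\rn)$. The same argument applies to $z=\min\{w,\delta\}$ for small $\delta>0$, because $\nabla z=\chi_{\{0<w<\delta\}}\nabla w$. So $\Phi_n(w)$ is integrable on $\{w\le\delta\}$, whose complement has finite measure.

Part (ii). With $z=(w-m)_+$ and $m$ large, (S2) likewise gives $A_\sigma(2|z-z_\Omega|)\in L^1(\Omega)$. It remains to note that $A_\sigma(w)\le A_\sigma(2|z-z_\Omega|)+A_\sigma(2m+2z_\Omega)$.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\subsection{Isotropic spaces}

\begin{proof}[Proof of Theorem \ref{T:Lip}]
Let $\kappa>0$ be a Lipschitz constant for $f$. The bounds $|f(u)|\le|f(0)|+\kappa|u|$ and $|\nabla f(u)|\le\kappa|\nabla u|$ show that $T_f$ maps $W^{1,A}(\Omega)$ into itself. Let $u_k\to u$ modularly. Then $f(u_k)\to f(u)$ modularly in $L^A(\Omega)$, since $|f(u_k)-f(u)|\le\kappa|u_k-u|$. The gradients converge by Lemma \ref{L:dom}, applied with $g=f'$, $\Phi=\Psi=A(|\cdot|)$, $\rho=1$ and $h=0$.
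\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
Part (i). A modularly convergent sequence is bounded in norm. By (S4), its terms and its limit take values in a common interval $[-M,M]$. Apply Theorem \ref{T:Lip} to a Lipschitz function which agrees with $f$ on that interval.

Part (ii). Enlarge $t_0$ so that $A(t)\le\widehat A(bt)$ for $t\ge t_0$, where $b\ge1$. Given $s,t\ge0$, let $\tau=\max\{t,t_0,H_\sigma^{-1}(s)\}$. By \eqref{large},
\begin{equation}\label{young}
B\big(tE(s)\big)\le B\big(\tau E(H_\sigma(\tau))\big)\le A(\tau)\le A(t)+A(t_0)+A_\sigma(bs).
\end{equation}
When $\tau=H_\sigma^{-1}(s)$, the last step uses $bH_\sigma^{-1}(s)\le H_\sigma^{-1}(bs)$, which holds by convexity. Thus \eqref{crit} holds with $h=A(t_0)+A_\sigma(bw)$. This function is integrable by Lemma \ref{L:int}(ii), and Lemma \ref{L:crit} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ext}]
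Part (i) follows from (S4) and Theorem \ref{T:Lip}, as in the previous proof.

Part (ii). Inequality \eqref{young} is still available, and we may assume that $t_0\ge t_1$. Put $\delta=t_1/t_0$, and fix $s_1>0$ with $s_1\le H_n(t_0)$ and $F(s_1)\le A(t_1)$. We claim that
\begin{equation}\label{young0}
B\big(\delta tE(s)\big)\le A(t)+F(s)\qquad\text{for $t\ge0$ and $0\le s\le s_1$.}
\end{equation}
For $t\ge t_0$ this follows from \eqref{large}, as $s\le H_n(t)$. For $t<t_0$, let $\tau=\max\{\delta t,A^{-1}(F(s))\}$. Since $A$ is a homeomorphism of $[0,\infty)$, we have $\tau\le t_1$ and $s\le F^{-1}(A(\tau))$. So \eqref{small} gives $B(\delta tE(s))\le A(\tau)\le A(t)+F(s)$, as claimed.

Let $0\le w\in W^{1,A}(\Omega)$. By \eqref{young} and \eqref{young0}, condition \eqref{crit} holds for $\Psi(\xi)=B(\delta|\xi|)$ with
\[
h=F(w)\chi_{\{w\le s_1\}}+\big(A(t_0)+A_n(bw)\big)\chi_{\{w>s_1\}} .
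\]
Choose $\mu$ with $A(w/\mu)\in L^1(\Omega)$. By \eqref{FA}, the quotient $F(s)/A(s/\mu)$ is bounded on $(0,s_1]$, so the first term is integrable. As $A$ is non-degenerate, $\{w>s_1\}$ has finite measure and $W^{1,A}(\rn)\subset V_0^{1,\Phi}(\rn)$ for $\Phi=A(|\cdot|)$. Hence the second term is integrable by (S3) and Lemma \ref{L:int}(i). Now apply Lemma \ref{L:crit} with $B(\delta\,\cdot)$ in place of $B$. It yields the continuity of \eqref{AB}, with constant $3\kappa\delta^{-1}\max\{\lambda,\|\nabla u\|_{L^A}\}$.
\end{proof}

\subsection{Anisotropic spaces}

\begin{proof}[Proof of Theorem \ref{T:PP}]
Part (i). If $f$ is Lipschitz continuous and $f(0)=0$, then $T_f$ maps $V_0^{1,\Phi}(\Omega)$ into itself by \eqref{chain} and \eqref{convex}. Under \eqref{local}, it is continuous by Lemma \ref{L:dom} with $g=f'$, $\Psi=\Phi$, $\rho=1$ and $h=0$.

If $\Phi$ satisfies \eqref{zero}, then \eqref{local} holds by Lemma \ref{L:maj}. For the remaining claims, let $u_k\to u$ modularly, put $v_k=|u_k-u|$, and let $c_k$ be the mean of $v_k$ over the unit ball. Since $\nabla v_k\to0$ in $L^1_\loc(\rn)$, the Poincar\'e inequality gives
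\[
v_k-c_k\to0\qquad\text{in $L^1_\loc(\rn)$.}
\]
If $|\rn\setminus\Omega|>0$, this forces $c_k\to0$, and \eqref{local} follows.

If \eqref{local} fails, we can choose the sequence so that $c_k\ge2a$ for some $a>0$, while $v_k-c_k\to0$ and $\nabla v_k\to0$ a.e. Take $f(t)=(t-a)_+$ and a nonzero $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le a$. Then $\varphi+v_k\to\varphi$ modularly and $f(\varphi)=0$, but $\nabla f(\varphi+v_k)\to\nabla\varphi$ a.e. So \eqref{PP} is not continuous.

Part (ii) follows from Part (i) and (S4), as in the proof of Theorem \ref{T:finite}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:PPsi}]
For $s\ge0$ and $\eta\in\rn$ we have
\[
\Psi\big(E(s)\eta\big)\le c_0+\Phi_n(s)+\Phi(\eta).
\]
This is trivial if $\xi=E(s)\eta$ vanishes. Otherwise, take $\vartheta$ as in \eqref{theta}. If $\vartheta\le s$, the first term in the minimum is at most $\Phi_n(s)$. If $\vartheta>s$, the second is at most $\Phi(\eta)$. Thus \eqref{crit} holds with $h=c_0+\Phi_n(w)$, which is integrable on $\Omega$ in both cases by Lemma \ref{L:int}(i). Lemma \ref{L:crit} completes the proof.
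\end{proof}

\begin{rem}
Two further results of \cite{BC} follow from the same arguments.

If $E$ is a finite-valued Young function, then $E(s)\le\varepsilon E(s/\varepsilon)$ for $0<\varepsilon\le1$. So \eqref{growth} also holds with $(\varepsilon\kappa,\gamma/\varepsilon)$ in place of $(\kappa,\gamma)$. The constants found in Theorems \ref{T:finite}(ii) and \ref{T:ext}(ii) are proportional to $\kappa$ and independent of $\gamma$. Hence $f(u_k)\to f(u)$ modularly with every constant, that is, in norm. This is \cite[Proposition 3.9]{BC}.

If $\Omega\subset\R$ is an interval, then $\sup_I|v|\le\int_I(|v|/|I|+|v'|)\dd x$ for bounded intervals $I\subset\Omega$. By \eqref{linear}, modularly convergent sequences in $W^{1,A}(\Omega)$ are therefore uniformly bounded. In the homogeneous space one has $\|v\|_{L^\infty}\le\|v'\|_{L^1}$, so such sequences converge in $L^\infty$ if $\Omega$ is bounded or $A(t)$ is comparable to $t$ near $0$. In both cases a locally Lipschitz $f$ can be replaced by a Lipschitz one, and the proof of Theorem \ref{T:Lip} gives \cite[Theorem 3.3]{BC}.
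\end{rem}

\end{document}
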